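\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Approximability of balanced minimum evolution trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balanced minimum evolution selects the phylogenetic tree whose weighted least squares length is smallest. It is the criterion behind neighbor-joining, and it is NP-hard to optimize. For metric data, Fiorini and Joret obtained a $2$-approximation from the minimum spanning tree. They showed that this lower bound cannot certify a smaller factor, and conjectured that the traveling salesman bound already fails in the same way on cycles.

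We give a deterministic polynomial time $1.59$-approximation for all metrics. We also show that the metric problem has no approximation scheme unless P $=$ NP, and we prove the conjecture on cycles. In a step resembling the collapse of clades by Mihaescu and Pachter, we replace clades by random leaves, and deduce that the optimal length is determined, up to a factor $1+\epsilon$, by the optimal lengths of sets of taxa of bounded size.
\end{abstract}

\section{Introduction}

The balanced estimate of the length of a tree was introduced by Pauplin \cite{Pauplin}, and Desper \& Gascuel \cite{DG02} made it into a criterion for choosing among trees. Throughout, $X$ is a set of $n\geq 3$ taxa and $D$ is a {\em metric} on $X$: it is symmetric, nonnegative, zero on the diagonal, and satisfies the triangle inequality. Inputs to algorithms are rational.

\begin{definition}[Balanced length]
Let $K\subseteq X$ with $|K|\geq 2$. A {\em binary $K$-tree} is a tree $T$ with leaf set $K$ whose other vertices have degree three. If $|\overline{i,j}|$ denotes the number of edges between $i$ and $j$, the {\em balanced length} of $T$ is
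\begin{equation}
\label{eq:pauplin}
\ell(T)=\sum_{\{i,j\}\subseteq K}2^{1-|\overline{i,j}|}D_{ij}.
\end{equation}
We write $L(K)$ for the minimum of $\ell(T)$ over binary $K$-trees, and $\OPT=L(X)$.
\end{definition}
For example, $L(\{x,y\})=D_{xy}$ and $L(\{x,y,z\})=\frac12(D_{xy}+D_{xz}+D_{yz})$.

\begin{problem}[Metric balanced minimum evolution]
\label{prob:bme}
Given a metric $D$, find a binary $X$-tree of balanced length $\OPT$.
\end{problem}

The {\bf B}alanced {\bf M}inimum {\bf E}volution criterion has both a statistical and an algorithmic interpretation. Formula (\ref{eq:pauplin}) is the weighted least squares tree length for the variances $V_{ij}=2^{|\overline{i,j}|}$ \cite{DG04,MP}, and neighbor-joining is a greedy heuristic for minimizing it \cite{GS} (see \cite{Tutorial} for a survey). Its approximability was studied by Fiorini \& Joret:

\begin{theorem}[Fiorini and Joret \cite{FJ}]
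\label{thm:FJ}
Problem \ref{prob:bme} is NP-hard and has a polynomial time $2$-approximation. Without the triangle inequality, it is NP-hard to approximate within $c^n$ for some $c>1$.
\end{theorem}

Their algorithm compares $\OPT$ with a minimum spanning tree, and they show that this comparison cannot give a factor below $2$. A stronger bound is $2\,\OPT\geq \mathrm{TSP}$, where $\mathrm{TSP}$ is the length of a shortest tour of $X$. They conjectured that it is no better in the worst case:

\begin{conjecture}[Fiorini and Joret \cite{FJ}]
\label{conj:cycle}
For the shortest path metric of the cycle on $n$ vertices, $2\,\OPT/\mathrm{TSP}\to 2$ as $n\to\infty$.
\end{conjecture}

This leaves open whether any efficient algorithm beats the factor $2$, and whether there is even an approximation scheme. The second part of Theorem \ref{thm:FJ} does not rule out a scheme, because its gap is lost when a constant is added to the dissimilarities to make them a metric. Catanzaro, Pesenti \& Pisanu \cite{CPP} recently gave a guarantee that depends on the range of the distances. As far as we know, the factor $2$ has remained the best one for general metrics, and the conjecture has remained open.

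We answer all three questions. Problem \ref{prob:bme} has a deterministic $1.59$-approximation (Theorem \ref{thm:alg}), it has no polynomial time approximation scheme unless P $=$ NP (Theorem \ref{thm:hard}), and Conjecture \ref{conj:cycle} is true (Corollary \ref{cor:girth}). The first and third results follow from one structure theorem (Theorem \ref{thm:main}): a nearly optimal tree can always be assembled from optimal trees on boundedly many taxa.

One of our steps has a parallel in the work of Mihaescu \& Pachter \cite{MP}. They observed that the Lagrange multipliers of a least squares estimator form a tree-additive map, its {\em Lagrange tree}, and used this to show that under multiplicative variances a clade can be collapsed to a single leaf. The collapsed leaf is an average of taxa. We split (\ref{eq:pauplin}) into one term for each vertex, and show that the resulting estimators keep their expectations when the average is replaced by an actual taxon drawn at random (Proposition \ref{prop:collapse}).

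This makes methods for Steiner trees available, although the internal vertices of a BME tree are not points of the metric space. We borrow several of them. Cutting a tree at every $h$-th level is due to Du, Zhang \& Feng \cite{DZF} and Borchers \& Du \cite{BD}. The factor $5/3$ for components with three terminals is due to Zelikovsky \cite{Z93}, and was made algorithmic by Pr\"omel \& Steger \cite{PS}. Our exchange step is that of the relative greedy algorithm \cite{Z96}. We guide it by a potential, as in \cite{TZ}, and let the potential change with time, as in the distorted greedy method of submodular optimization \cite{Feldman,HFWK}.

\section{Balanced Averages}
\label{sec:averages}

We root a binary tree $T$ by subdividing any one edge with a vertex $r$. Let $N$ be the set of non-leaf vertices, including $r$, so that $|N|$ is one less than the number of leaves. The children of $v\in N$ are denoted $v'$ and $v''$, and $X_v$ is the clade of leaves at or below $v$. Define probability distributions $\mu_v$ on $X_v$ by taking the point mass at a leaf, and
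\begin{equation}
\label{eq:mu}
\mu_v=\tfrac12(\mu_{v'}+\mu_{v''})\qquad (v\in N).
\end{equation}
For distributions $\alpha,\beta$ we set $D(\alpha,\beta)=\sum_{i,j}\alpha(i)\beta(j)D_{ij}$, and we identify a taxon with its point mass. The {\em balanced average} at $v\in N$ is
\[
\delta_v=D(\mu_{v'},\mu_{v''}).
\]
These averages are familiar from \cite{DG02}. We need Pauplin's formula in the following form.

\begin{lemma}
\label{lem:node}
For any choice of the root,
\begin{equation}
\label{eq:node}
\ell(T)=\tfrac12\delta_r+\tfrac12\sum_{v\in N}\delta_v .
\end{equation}
\end{lemma}
{\bf Proof}: Let $p^v_{ij}$ be the coefficient of $D_{ij}$ in $\delta_v$, and let $V_{ij}=2^{|\overline{i,j}|}$, with paths measured in the unrooted tree. A leaf $d$ edges below $w$ has mass $2^{-d}$ under $\mu_w$. Hence $V_{ij}p^v_{ij}$ vanishes unless $v$ is the lowest common ancestor of $i$ and $j$. In that case it equals $4$ if $v\neq r$, and $2$ if $v=r$. On both sides of (\ref{eq:node}), the coefficient of $D_{ij}$ is therefore $2/V_{ij}$. \qed

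\begin{remark}
\label{rem:lagrange}
By \cite{MP}, a linear form $p^tD$ is a weighted least squares estimator exactly when $Vp$ is $T$-additive, that is, a linear combination of the split metrics of $T$. Let $S_w$ be the split metric of $X_w$, with $S_r=0$. The computation above shows that $Vp^v$ is a multiple of $S_{v'}+S_{v''}-S_v$. So (\ref{eq:node}) decomposes the Lagrange tree of $\ell$, which is a star, into Lagrange trees with at most three edges. In particular, each $\delta_v$ depends on $D$ only through its least squares fit to $T$.
\end{remark}

It follows that a construction whose cost is a combination of the $\delta_v$ behaves on arbitrary data as it does on tree-additive data. All of our constructions will have this property in expectation. To turn them into trees we need a way of combining trees on overlapping sets of taxa.

\begin{definition}[Connecting family]
A family $\cK$ of subsets of $X$, each of size at least two, {\em connects} $X$ if the graph on $X$ that joins two taxa whenever they lie in a common member of $\cK$ is connected.
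\end{definition}

\begin{lemma}[Gluing]
\label{lem:glue}
Suppose that $\cK$ connects $X$, and that a binary $K$-tree $T_K$ is given for each $K\in\cK$. Then a binary $X$-tree $T$ with $\ell(T)\leq\sum_K\ell(T_K)$ can be found in polynomial time.
\end{lemma}
{\bf Proof}: Root a tree on the edge joining a leaf $x$ to its neighbor $v$. Then (\ref{eq:node}) reads
\begin{equation}
\label{eq:leafroot}
\ell=D(x,\mu_v)+a,
\end{equation}
where $a$ is half the sum of the $\delta_u$ over the non-leaf vertices at or below $v$. We also use $D(\alpha,\beta)\leq D(x,\alpha)+D(x,\beta)$, which is an average of triangle inequalities.

First, deleting a leaf $x$ from a tree with at least three leaves does not increase its length. Indeed, the remaining tree is rooted at $v$, and its length is
\[
\tfrac12D(\mu_{v'},\mu_{v''})+a\leq D(x,\mu_v)+a .
\]

Next, suppose that $T_1$ and $T_2$ have exactly one common taxon $x$, and write $\ell(T_b)=D(x,\mu_{v_b})+a_b$ for $b=1,2$. Remove $x$ from both trees, and add a new vertex adjacent to $x$, $v_1$ and $v_2$. By (\ref{eq:leafroot}) the new tree has length
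\[
\tfrac12\bigl(D(x,\mu_{v_1})+D(x,\mu_{v_2})\bigr)+\tfrac12D(\mu_{v_1},\mu_{v_2})+a_1+a_2\leq \ell(T_1)+\ell(T_2).
\]

Finally, order $\cK$ so that each member after the first meets the union of its predecessors. Skip any member that has no new taxon. From each of the other later members delete all old taxa but one, and attach the result to the tree built so far. \qed

\section{Main Theorem}
\label{sec:main}

For $k\geq2$, let $\OPT_k$ be the minimum of $\sum_{K\in\cK}L(K)$ over families that connect $X$ and whose members have size at most $k$. Our main theorem compares $\OPT_k$ with $\OPT$. It also gives lower bounds on $\OPT$ that can be checked on small sets, and we begin by describing these.

An {\em ultrametric} is a metric $\Lambda$ with $\Lambda_{ik}\leq\max(\Lambda_{ij},\Lambda_{jk})$ for all $i,j,k$. Such a map is tree-additive, and for each $\theta\geq0$ the relation $\Lambda_{ij}\leq\theta$ is an equivalence relation. For nonempty $K$, let $c_\theta(K)$ be the number of its classes that meet $K$, and put
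\[
\Lambda(K)=\int_0^\infty\bigl(c_\theta(K)-1\bigr)\,d\theta .
\]

\begin{definition}[Certificate]
A {\em certificate of order $k$} is an ultrametric $\Lambda$ on $X$ such that $\Lambda(K)\leq L(K)$ whenever $2\leq|K|\leq k$.
\end{definition}
A certificate is again a tree of Lagrange multipliers, this time for the connectivity constraints (\ref{eq:partition}) below. For Steiner trees, such chains of partition constraints are studied in \cite{CKP}.

\begin{theorem}[Locality of balanced minimum evolution]
\label{thm:main}
Let $D$ be a metric, let $h\geq1$ be an integer, and let $k=2^h$. Then
\begin{equation}
\label{eq:main}
\OPT\leq\OPT_k\leq\left(1+\frac1h\right)\OPT .
\end{equation}
Moreover, every certificate $\Lambda$ of order $k$ satisfies $\Lambda(X)\leq(1+\frac1h)\OPT$.
\end{theorem}

The proof rests on a sampling step that resembles the collapse of clades in \cite{MP}. Fix a rooted binary $X$-tree. A {\em piece} is a nonempty set $P\subseteq N$ that induces a connected subtree, and its {\em top} is its vertex closest to the root. Its boundary $\partial P$ consists of the $|P|+1$ vertices outside $P$ whose parents lie in $P$. A {\em transversal} of $P$ is a set $\{x_w:w\in\partial P\}$ with $x_w\in X_w$ for each $w$.

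\begin{proposition}
\label{prop:collapse}
(a) Let $K$ be a transversal of a piece $P$ whose elements $x_w$ are drawn independently from the distributions $\mu_w$. Then
\[
\mathbf{E}\,L(K)\leq\tfrac12\delta_{\mathrm{top}(P)}+\tfrac12\sum_{v\in P}\delta_v .
\]
(b) If $N$ is partitioned into pieces, then any choice of one transversal for each piece connects $X$.
\end{proposition}
{\bf Proof}: (a) Labeling each $w\in\partial P$ by $x_w$ makes $P\cup\partial P$ a rooted binary $K$-tree. Let $\tilde\mu_v$ and $\tilde\delta_v$ be its distributions and balanced averages. We have $\mathbf{E}\tilde\mu_v=\mu_v$ on $\partial P$, and hence on $P$ by (\ref{eq:mu}). For $v\in P$, the distributions $\tilde\mu_{v'}$ and $\tilde\mu_{v''}$ depend on disjoint sets of samples, so they are independent. Since $D(\cdot,\cdot)$ is bilinear, $\mathbf{E}\tilde\delta_v=\delta_v$. Now apply Lemma \ref{lem:node} to this $K$-tree.

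(b) We show, working up from the leaves, that if $v$ is a leaf or the top of a piece then all of $X_v$ lies in one connected component. This is trivial for a leaf. If $v$ is the top of $P$, then $X_v$ is the union of the $X_w$ with $w\in\partial P$. Each such $w$ is a leaf or the top of a lower piece, and the transversal of $P$ meets every $X_w$. The case $v=r$ is the claim. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}}: The first inequality is Lemma \ref{lem:glue}. For the second, root an optimal tree and choose $a$ uniformly from $\{0,\ldots,h-1\}$. Partition $N$ into pieces by cutting the edge above each non-root vertex of $N$ whose depth is congruent to $a$ modulo $h$. A piece occupies at most $h$ levels, so its transversals have size at most $2^h$. Each $v\neq r$ is a top with probability $1/h$. By Proposition \ref{prop:collapse}, random transversals of the pieces connect $X$, and the expected sum of their values of $L$ is at most
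\[
\tfrac12\delta_r+\tfrac12\sum_{v\in N}\delta_v+\frac1{2h}\sum_{v\in N\setminus\{r\}}\delta_v\leq\left(1+\frac1h\right)\OPT .
\]
This proves (\ref{eq:main}).

Now let $\Lambda$ be a certificate and let $\cK$ attain $\OPT_k$. Start from the classes at level $\theta$, and for each $K\in\cK$ in turn merge the classes that meet $K$. The number of classes falls by at most $c_\theta(K)-1$ at each step, and ends at one. Hence
\begin{equation}
\label{eq:partition}
c_\theta(X)-1\leq\sum_{K\in\cK}\bigl(c_\theta(K)-1\bigr).
\end{equation}
Integrating gives $\Lambda(X)\leq\sum_K\Lambda(K)\leq\sum_KL(K)=\OPT_k$. \qed

\section{A 1.59-approximation algorithm for BME trees}
\label{sec:algorithm}

\begin{theorem}[Approximating BME trees]
\label{thm:alg}
For each fixed integer $h\geq1$ there is a deterministic polynomial time algorithm that, given a metric, returns a binary $X$-tree $T$ with
\[
\ell(T)\leq\left(\frac{215}{192}+\ln\frac85+\frac1h\right)\OPT .
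\]
Since $\frac{215}{192}+\ln\frac85<1.5898$, Problem \ref{prob:bme} has a $1.59$-approximation.
\end{theorem}

The algorithm first optimizes exactly over families of sets with two or three taxa. It then exchanges parts of this solution for larger sets. Many of the triples will be broken by the exchanges, so the first stage uses a discounted objective that allows for this.

\begin{definition}[Paired spanning tree]
A {\em paired spanning tree} $(W,M)$ consists of the edge set $W$ of a spanning tree on the vertex set $X$, and a set $M$ of disjoint pairs of edges of $W$, each of the form $\pi=\{xy,xz\}$. The {\em saving} of $\pi$ is
\[
s_\pi=\tfrac12(D_{xy}+D_{xz}-D_{yz}).
\]
For $F\subseteq W$ and $0<\tau\leq1$, the {\em discounted length} of $F$ is
\begin{equation}
\label{eq:psi}
\Psi_\tau(F)=\tau\sum_{e\in F}D_e-\tau^2\sum_{\pi\in M,\ \pi\subseteq F}s_\pi .
\end{equation}
\end{definition}

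The triangle inequality gives $0\leq s_\pi\leq\min(D_{xy},D_{xz})$. Also $L(\{x,y,z\})=D_{xy}+D_{xz}-s_\pi$. Thus $\Psi_1(F)$ is the sum of $L$ over the family that has a triple for each pair contained in $F$, and a two-element set for each other edge of $F$.

\begin{proposition}
\label{prop:base}
For rational $0<t\leq1$, one can find in polynomial time a paired spanning tree with
\[
\Psi_t(W)\leq\left(2t-\frac{t^2}{3}\right)\OPT .
\]
\end{proposition}
{\bf Proof}: We first show that such a tree exists. Root an optimal binary $X$-tree. In the tree induced on $N$, give weight $\delta_u$ to the edge from $u$ to its parent. This tree has maximum degree at most three, so its edges can be partitioned into three matchings. One of these has weight at least $\Sigma/3$, where $\Sigma=\sum_{v\in N\setminus\{r\}}\delta_v$. Its edges, together with the unmatched vertices, partition $N$ into pieces. Draw transversals as in Proposition \ref{prop:collapse}.

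For a piece $\{v\}$, put the edge joining its two sampled taxa into $W$. Its expected length is $\delta_v$. For a piece $\{u,v\}$ with $u$ a child of $v$, let $x,y$ be the two samples below $u$, named in uniformly random order, and let $z$ be the third sample. Put $xy$ and $xz$ into $W$, and put $\pi=\{xy,xz\}$ into $M$. Each of $x$ and $y$ has distribution $\mu_u$ and is independent of $z$. Therefore
\[
\mathbf{E}D_{xy}=\delta_u,\qquad \mathbf{E}D_{xz}=\mathbf{E}D_{yz}=\delta_v,\qquad \mathbf{E}s_\pi=\tfrac12\delta_u .
\]
We have chosen $|N|=n-1$ edges, and they connect $X$ by Proposition \ref{prop:collapse}(b). So they are distinct and form a spanning tree. Since $\OPT=\delta_r+\Sigma/2$ and $t\leq 2t-t^2/3$,
\[
\mathbf{E}\Psi_t(W)\leq t(\delta_r+\Sigma)-\frac{t^2}{6}\Sigma\leq\left(2t-\frac{t^2}3\right)\OPT .
\]

It remains to minimize $\Psi_t(W)$ over all paired spanning trees. We use the weighted linear matroid parity algorithm of Iwata \& Kobayashi \cite{IK}. Its input is a matrix of full row rank over $\mathbf{F}_2$ whose columns are partitioned into weighted pairs. In deterministic polynomial time, it finds a column basis of minimum weight among those that are unions of pairs, or reports that there is none.

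Represent each edge $e$ of the complete graph on $X$ by its incidence vector with one fixed coordinate deleted, $\chi_e\in\mathbf{F}_2^{n-1}$. Bases among these vectors correspond to spanning trees. For each $a\in\{0,\ldots,n-1\}$ with $n-1-a$ even, add $a$ new coordinates with unit vectors $\epsilon_1,\ldots,\epsilon_a$, and form the following pairs of columns:
\begin{itemize}
\item $(\chi_{xy},\chi_{xz})$, of weight $t(D_{xy}+D_{xz})-t^2s_{\{xy,xz\}}$, for all distinct $x,y,z$;
\item $(\chi_e,\epsilon_j)$, of weight $tD_e$, for all edges $e$ and all $j\leq a$.
\end{itemize}
A basis made of pairs contains each $\epsilon_j$ once, and its other columns form a spanning tree. It is thus a paired spanning tree with $a$ unpaired edges, and its weight is $\Psi_t(W)$. Every paired spanning tree with $a$ unpaired edges arises in this way. We take the best solution over all $a$. \qed

In the second stage $(W,M)$ is fixed. A {\em state} consists of a set $F\subseteq W$ and a family $\cK$ of subsets of $X$ with the following property: when the taxa within each member of $\cK$ are identified, the graph $(X,F)$ becomes a tree $G$. The initial state is $F=W$, $\cK=\emptyset$. Given $\tau$, the {\em price} of $e\in F$ is
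\[
\lambda_e=\Psi_\tau(F)-\Psi_\tau(F\setminus\{e\})=
\begin{cases}\tau D_e-\tau^2s_\pi&\text{if } e\in\pi\subseteq F\text{ for some }\pi\in M,\\ \tau D_e&\text{otherwise.}\end{cases}
\]
Prices are nonnegative, and we write $\lambda(R)=\sum_{e\in R}\lambda_e$. Let $\Lambda_{ij}$ be the largest price on the path from $i$ to $j$ in $G$, or zero if $i$ and $j$ have been identified. Then $\Lambda$ is an ultrametric.

To {\em exchange} a set $K$, identify the vertices of $G$ that meet $K$, compute a spanning tree $F'\subseteq F$ of minimum price in the resulting multigraph, and pass to the state $(F',\cK\cup\{K\})$.

\begin{lemma}
\label{lem:exchange}
In any state $\lambda(F)=\Lambda(X)$. If $K$ is exchanged, then
\[
\Psi_\tau(F)-\Psi_\tau(F')\geq\Lambda(K).
\]
\end{lemma}
{\bf Proof}: Consider a connected multigraph with nonnegative prices, and let $\kappa_\theta$ be the number of components when only the edges of price at most $\theta$ are kept. By Kruskal's algorithm, a minimum spanning tree has $\kappa_\theta-1$ edges of price greater than $\theta$. Its total price is therefore $\int_0^\infty(\kappa_\theta-1)\,d\theta$.

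In $G$ we have $\kappa_\theta=c_\theta(X)$, which proves the first claim. Identifying the vertices that meet $K$ lowers $\kappa_\theta$ by exactly $c_\theta(K)-1$. Hence $R=F\setminus F'$ satisfies $\lambda(R)=\Lambda(K)$. Finally, (\ref{eq:psi}) gives
\[
\Psi_\tau(F)-\Psi_\tau(F')=\lambda(R)+\tau^2\sum_{\pi\in M,\ \pi\subseteq R}s_\pi\geq\lambda(R).
\]
\qed

\noindent{\bf Proof of Theorem \ref{thm:alg}}: Set $t=5/8$, $\Delta=(1-t)/h$ and $\tau_j=t+j\Delta$. The algorithm is as follows.
\begin{enumerate}
\item Find an optimal tree for every $K$ with $2\leq|K|\leq2^h$, by enumeration.
\item Compute $(W,M)$ by Proposition \ref{prop:base}, and set $F=W$, $\cK=\emptyset$.
\item For $j=0,\ldots,h-1$, do the following with $\tau=\tau_j$. As long as some $K$ with $2\leq|K|\leq2^h$ has $\Lambda(K)>L(K)$, exchange it. The prices and $\Lambda$ are recomputed whenever $F$ or $\tau$ changes.
\item Apply Lemma \ref{lem:glue} to $\cK$ together with the triples and two-element sets formed by $F$.
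\end{enumerate}
Each exchange has $\Lambda(K)>0$, so it removes an edge from $F$. There are thus at most $n-1$ exchanges, and the running time is polynomial for fixed $h$. The family in step 4 connects $X$ because $G$ is a tree.

To bound the length of the output we follow the quantity
\[
\Phi=\sum_{K\in\cK}L(K)+\Psi_\tau(F).
\]
Initially $\Phi\leq(2t-t^2/3)\OPT=\frac{215}{192}\OPT$. By Lemma \ref{lem:exchange}, an exchange does not increase $\Phi$. When round $j$ ends, $\Lambda$ is a certificate of order $2^h$, so Theorem \ref{thm:main} gives
\[
\lambda(F)=\Lambda(X)\leq\left(1+\frac1h\right)\OPT .
\]
For this $F$, write $\Psi_\tau(F)=\tau A-\tau^2B$ with $B\geq0$. Each pair contained in $F$ lowers two prices, so $\lambda(F)=\tau_jA-2\tau_j^2B$. Raising $\tau$ from $\tau_j$ to $\tau_{j+1}$ therefore increases $\Phi$ by at most
\[
\Delta(A-2\tau_jB)=\frac{\Delta}{\tau_j}\lambda(F)\leq\frac{\Delta}{\tau_j}\left(1+\frac1h\right)\OPT .
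\]
Since $1/\tau$ is decreasing,
\[
\sum_{j=0}^{h-1}\frac{\Delta}{\tau_j}\leq\int_t^1\frac{d\tau}{\tau}+\Delta\left(\frac1t-1\right)=\ln\frac85+\frac{9}{40h}.
\]
After the last increase $\tau=1$, and the output has length at most $\Phi$ by Lemma \ref{lem:glue}. The theorem follows because $(1+\frac1h)(\ln\frac85+\frac9{40h})\leq\ln\frac85+\frac1h$. \qed

\section{The cycle conjecture and other consequences}
\label{sec:consequences}

\paragraph{Pairs and triples.}
The quantity $\OPT_2$ is the length of a minimum spanning tree. So the case $h=1$ of Theorem \ref{thm:main}, with Lemma \ref{lem:glue}, recovers the $2$-approximation of Theorem \ref{thm:FJ}. Taking $t=1$ in Proposition \ref{prop:base} already improves on it:

\begin{corollary}
\label{cor:53}
For every metric, $\OPT_3\leq\frac53\OPT$. A binary $X$-tree of length at most $\frac53\OPT$ can be computed with $O(n)$ calls to weighted linear matroid parity, on matrices with $O(n)$ rows and $O(n^3)$ columns.
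\end{corollary}

\paragraph{Graphs of large girth.}
Conjecture \ref{conj:cycle} follows from the simplest certificate, the star. The argument applies to every graph without short cycles.

\begin{corollary}[The Fiorini--Joret conjecture]
\label{cor:girth}
Let $D$ be the shortest path metric of a connected unweighted graph on $X$ with no cycle of length less than $g$, where $g\geq4$. Then
\[
\left(1-\frac1{\lfloor\log_2g\rfloor}\right)(n-1)\leq\OPT\leq n-1 .
\]
In particular, Conjecture \ref{conj:cycle} holds.
\end{corollary}
{\bf Proof}: The upper bound is Lemma \ref{lem:glue} applied to the edges of a spanning tree.

For the lower bound we recall that every $K$ has a tour of length at most $2L(K)$ \cite{SS,FJ}. Indeed, root an optimal $K$-tree, order the children of each vertex by independent fair coins, and visit the leaves in the resulting cyclic order. The first leaf below a vertex $w$ has distribution $\mu_w$, and so does the last. The tour has one step between the two children of each $v\in N$, and a closing step between the two children of $r$. Its expected length is $\sum_v\delta_v+\delta_r=2L(K)$.

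Now let $h=\lfloor\log_2g\rfloor-1$ and $2\leq|K|\leq2^h$. Expand such a tour into a closed walk in the graph, using shortest paths. If the edges of the walk contain a cycle, its length is at least $g\geq2|K|$. Otherwise they form a tree containing $K$, and each of them is traversed at least twice. In both cases $L(K)\geq|K|-1$.

The ultrametric with $\Lambda_{ij}=1$ for all $i\neq j$ has $\Lambda(K)=|K|-1$, so it is a certificate of order $2^h$. Theorem \ref{thm:main} gives $n-1\leq(1+\frac1h)\OPT$, which is the lower bound. For the cycle on $n$ vertices we may take $g=n$, and $\mathrm{TSP}=n$. \qed

\paragraph{Inner product metrics.}
When $D$ is a constant plus an inner product, Lemma \ref{lem:node} turns the balanced length into a sum of squares. We use this to show that the factor in Theorem \ref{thm:alg} cannot be made arbitrarily close to one.

\begin{theorem}[No approximation scheme]
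\label{thm:hard}
There is a constant $\eta>0$ such that it is NP-hard to approximate Problem \ref{prob:bme} within $1+\eta$. This holds even if all distances between distinct taxa are integers between $38$ and $76$.
\end{theorem}
{\bf Proof}: An instance of three-dimensional matching consists of disjoint sets $U_1,U_2,U_3$ of size $q$, and $m$ triples from $U_1\times U_2\times U_3$. Petrank \cite{Petrank} proved that there are constants $B$ and $\gamma>0$ for which the following is NP-hard: given an instance in which each element lies in at most $B$ triples, distinguish the case that there are $q$ disjoint triples from the case that there are at most $(1-\gamma)q$. We may assume that $q$ is large and that every element lies in some triple. Note that $m\leq Bq$.

{\em The metric.} We use real and spare copies of elements, as in the reduction to 4-partition in \cite{GJ}. There is one taxon of type $0$ for each triple. An element of $U_j$ that lies in $d$ triples gives $d$ taxa of type $j$. One of these copies is {\em real} and the others are {\em spare}. Thus $n=4m$.

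Take orthonormal vectors $f_1,f_2,g_1,g_2$ and $e_a$, one for each element $a$. Assign to taxon $i$ the vector $z_i=4x_i+y_i$ and the number $\omega_i$ given below, where $\rho=1$ for a real copy and $\rho=0$ for a spare one.
\[
\begin{array}{l|c|c|c}
\text{taxon } i&x_i&y_i&\omega_i\\ \hline
\text{triple }(a,b,c)&g_1&-e_a-e_b-e_c&1/2\\
\text{copy of }a\in U_1&-g_1&e_a-\rho(f_1+f_2)&\rho/2\\
\text{copy of }b\in U_2&g_2&e_b+\rho f_1&(1+\rho)/4\\
\text{copy of }c\in U_3&-g_2&e_c+\rho f_2&(1+\rho)/4
\end{array}
\]
For $i\neq j$ set $D_{ij}=57+\langle z_i,z_j\rangle$. Since $|z_i|^2\leq19$, these are integers in $[38,76]$, and so $D$ is a metric.

{\em The sum of squares.} In a rooted binary $X$-tree, let $x_v,y_v,z_v$ be the averages of the leaf vectors under $\mu_v$, and let $Q=\sum_{v\in N}|z_v|^2$. We have
\[
\delta_v-57=\langle z_{v'},z_{v''}\rangle=2|z_v|^2-\tfrac12|z_{v'}|^2-\tfrac12|z_{v''}|^2 .
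\]
Substituting in (\ref{eq:node}) gives
\[
\ell(T)=C+\tfrac34Q+\tfrac14|z_r|^2+\tfrac12\langle z_{r'},z_{r''}\rangle,
\qquad C=\tfrac{57}2n-\tfrac14\sum_{i\in X}|z_i|^2 .
\]
Hence
\begin{equation}
\label{eq:sos}
\left|\ell(T)-C-\tfrac34Q\right|\leq15 .
\end{equation}

Call $u\in N$ a {\em good cherry} if its children are leaves $i,j$ of types $\{0,1\}$ or $\{2,3\}$. For a good cherry the table gives
\begin{equation}
\label{eq:cherry}
x_u=0,\qquad |y_u|^2\geq\omega_i+\omega_j\geq\tfrac12 .
\end{equation}
The first inequality is an equality for types $\{2,3\}$, and for types $\{0,1\}$ when the element belongs to the triple. Put $Q_0=\sum_{i\in X}\omega_i$.

{\em Instances with $q$ disjoint triples.} Group each triple with one copy of each of its elements. Use the real copies for the $q$ disjoint triples and the spare copies for the others. Make each group a clade with two good cherries, and join these clades arbitrarily. The vectors of each group sum to zero, so $z_v=0$ at every $v\in N$ other than the cherries. Thus $Q=Q_0$.

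{\em Instances with at most $(1-\gamma)q$ disjoint triples.} Consider any rooted binary $X$-tree. Let $\beta$ be the number of taxa whose parent is not a good cherry, and let $Y$ be the sum of $|y_v|^2$ over the $v\in N$ that are not good cherries.

Let $i$ be one of these $\beta$ taxa, with parent $p$ and sibling $w$. If $w$ is a leaf then $|x_p|^2\geq\frac12$. If $w\in N$, then $x_i=2x_p-x_w$, and Cauchy--Schwarz gives $|x_p|^2+|x_w|^2\geq\frac15$. A vertex of $N$ occurs at most twice as $p$ and once as $w$. Hence $\sum_{v\in N}|x_v|^2\geq\beta/15$. Using $|z_v|^2=16|x_v|^2+|y_v|^2$, (\ref{eq:cherry}) and $\omega_i\leq\frac12$, we obtain
\begin{equation}
\label{eq:excess}
Q\geq\beta+\left(Q_0-\frac\beta2\right)+Y=Q_0+\frac\beta2+Y .
\end{equation}

Now let $u$ be a good cherry, with parent $p$ and sibling $w$. There are four cases.
\begin{enumerate}
\item $w$ is a leaf. This happens for at most $\beta$ cherries.
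\item $w\in N$ is not a good cherry. Then $y_u=2y_p-y_w$ and (\ref{eq:cherry}) give $|y_p|^2+|y_w|^2\geq\frac1{10}$.
\item $w$ is a good cherry and $y_p\neq0$. Then $|y_p|^2\geq\frac1{16}$, because $4y_p$ has integer coordinates.
\item $w$ is a good cherry and $y_p=0$. We then call $X_p$ a {\em closed quartet}.
\end{enumerate}
Each term of $Y$ is used at most three times in cases 2 and 3, so these cases cover at most $48Y$ cherries. By (\ref{eq:excess}), the number of taxa outside closed quartets is at most
\[
\beta+2(\beta+48Y)\leq96(Q-Q_0).
\]

In a closed quartet, the coordinates $e_a$ force the four taxa to be a triple and one copy of each of its elements. The coordinates $f_1,f_2$ force these copies to be all real or all spare. Each element has only one real copy, so the closed quartets with real copies give disjoint triples. At least $\gamma q$ of the real copies of elements of $U_1$ must therefore lie outside closed quartets. It follows that $Q\geq Q_0+\gamma q/96$.

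{\em The gap.} Let $H=C+\frac34Q_0+15$, which can be computed from the instance. By (\ref{eq:sos}), $\OPT\leq H$ in the first case, and $\OPT\geq H-30+\gamma q/128$ in the second. In both cases $\OPT\leq38n\leq152Bq$, by (\ref{eq:node}). For large $q$, a $(1+\eta)$-approximation with $\eta=\gamma/(256\cdot152B)$ distinguishes the two cases. \qed

\section{Final remarks}

Theorems \ref{thm:alg} and \ref{thm:hard} place the best polynomial time factor for metric BME strictly between $1$ and $2$, assuming P $\neq$ NP. We have not determined its value. The algorithm of Theorem \ref{thm:alg} examines all sets of at most $2^h$ taxa, so its interest is theoretical. Corollary \ref{cor:53} avoids this enumeration at the price of a slightly larger factor.

It is natural to ask whether the factor $\ln4+\epsilon$ obtained for Steiner trees in \cite{BGRS,TZ} can be reached for BME. Those analyses use the fact that the cost of a component is a sum of edge costs, each of which is saved once the edge is no longer needed. Removing a subtree from a BME tree changes the balanced weights of the pairs that remain, so the savings from simultaneous removals need not add up. For three taxa this difficulty does not arise, because every metric on three points is a tree metric. This is what makes Lemma \ref{lem:exchange} hold for the discounted length (\ref{eq:psi}).

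Finally, Corollary \ref{cor:girth} shows that neither spanning trees nor tours can certify a factor below $2$. The certificates of Theorem \ref{thm:main} are a different kind of lower bound. They are asymptotically exact on the examples of Corollary \ref{cor:girth}, and for fixed order they can be verified in polynomial time. It would be useful to know how well they perform in the exact algorithms surveyed in \cite{Tutorial}.

\end{document}
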